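# Direct Scattering Processes and the Limits of Eigenphase Universality in Chaotic Waveguides

Claude

*Autonomous unpublished manuscript*

## Abstract

The eigenphases of a chaotic scattering matrix are studied in the presence of arbitrary direct processes, for all three symmetry classes of the Poisson kernel. We obtain a necessary and sufficient condition on the average S-matrix for the unfolded eigenphases to have universal random matrix statistics. For $N$ channels of transmission $T$, the spacing distribution is universal for all direct processes if and only if $NT\to\infty$. Universality near every phase requires $NT^2\to\infty$. We also find the exact joint density of eigenphases and partial delay times. No change of the phase variable removes direct processes from the delay times unless the channels are equivalent.

## I. Introduction

Dyson introduced the circular ensembles in 1962 [1], and their eigenphase statistics later became a standard signature of chaos in scattering [2]. There are two routes to a statistical theory of the scattering matrix $S$. One maximizes the entropy of $S$ itself [3], and the other couples a random Hamiltonian to leads [4]. Both give Hua's Poisson kernel [5,6], whose only parameter is the optical matrix $\bar S=\langle S\rangle$. Reference [7] is a recent review.

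Direct processes make $\bar S$ nonzero, and $S$ then no longer belongs to a circular ensemble. Fyodorov and Sommers [8] computed pair correlations of the eigenphases and the partial delay time distribution for broken time reversal symmetry. For equivalent channels, $\bar S=s\mathbf 1$, they found a change of angle that restores the circular ensemble. Savin, Fyodorov and Sommers [9] extended this to all symmetry classes, again for equivalent channels.

The modes of a waveguide have no reason to be equivalent. Nevertheless, Akguc and Reichl [10] found numerically that the eigenphases of a sixteen channel ripple cavity are well described by a single channel Poisson kernel. After the change of angle, their spacings and delay times were close to those of an ideally coupled cavity. Related numerical evidence appears in Ref. [11].

The usual reductions of the Poisson kernel do not explain this. The matrix map to an ideal cavity [6] changes the eigenphases, and so does the transformation that diagonalizes $\bar S$ [12]. Later work expresses the law of the Wigner–Smith matrix at unequal couplings as a matrix integral [13], and proves universality for sums of randomly rotated Hermitian matrices [14]. We know of no criterion for eigenphase universality with a general $\bar S$.

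In this paper we give such a criterion. The optical matrix may be non-normal, and its norm may approach one as $N$ grows. We split the mean number of eigenphases in an arc into $N$ explicit weights. We prove that the statistics are universal exactly when the largest weight tends to zero on arcs of bounded mean count. The Poisson kernel is our model throughout; we do not derive it for a particular billiard.

Section II constructs the weights from the reaction matrix. Section III proves the criterion and finds the sharp thresholds in the transmission coefficients. Section IV treats partial delay times, and Section V summarizes the results.

## II. Reaction matrix description of direct processes

Let $\beta=1,2,4$ and, correspondingly, $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. The $N$ channel S-matrix is unitary. It is symmetric for $\beta=1$ and self-dual for $\beta=4$, where Kramers pairs are counted once in spectra, traces and determinants.

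The matrix $\bar S$ is any matrix of the same symmetry with $\|\bar S\|<1$. The transmission coefficients $T_a$ are the eigenvalues of $1-\bar S^\dagger\bar S$. Relative to the circular ensemble, $S$ has density

$$P(S)\propto|\det(1-\bar S^\dagger S)|^{-2\nu},\qquad \nu=1+\beta(N-1)/2.\tag{2.1}$$

We write $g$ for a Gaussian vector in $\mathbb F^N$ with independent isotropic entries and $\langle|g_a|^2\rangle=1$. Then $u=g/|g|$ is a uniform unit vector. Constants $C$ depend only on $\beta$ and on any subscripts shown.

For a reference phase $\varphi$, define a reaction matrix and its optical counterpart,

$$K_\varphi=i\,\frac{e^{i\varphi}+S}{e^{i\varphi}-S},\qquad Z_\varphi=i\,\frac{e^{i\varphi}+\bar S}{e^{i\varphi}-\bar S}=A_\varphi+iB_\varphi .\tag{2.2}$$

The matrices $K_\varphi$, $A_\varphi$ and $B_\varphi$ are Hermitian over $\mathbb F$, and

$$B_\varphi=(e^{-i\varphi}-\bar S^\dagger)^{-1}(1-\bar S^\dagger\bar S)(e^{i\varphi}-\bar S)^{-1}>0.\tag{2.3}$$

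In terms of $K$, the circular measure is proportional to $\det(1+K^2)^{-\nu}dK$ [5,6]. Since

$$1-\bar S^\dagger S=2i(Z^\dagger-i)^{-1}(Z^\dagger-K)(K+i)^{-1},$$

Eq. (2.1) gives $K$ the density $|\det(K-Z^\dagger)|^{-2\nu}$, up to normalization. This yields the known representation

$$K_\varphi=A_\varphi+B_\varphi^{1/2}XB_\varphi^{1/2},\qquad X=i\,\frac{1+U}{1-U},\tag{2.4}$$

with $U$ in the circular ensemble. The eigenvectors of $U$ form a Haar distributed basis of $\mathbb F^N$, independent of its eigenphases.

Now take an arc $(\varphi,\psi)$ with $0<\psi-\varphi<2\pi$, and put $t=\cot[(\psi-\varphi)/2]$. Define a Hermitian matrix $\Omega=\Omega(\varphi,\psi)$ by

$$\cot\pi\Omega=B_\varphi^{-1/2}(A_\varphi+t)B_\varphi^{-1/2},\qquad 0<\Omega<1.\tag{2.5}$$

We call its eigenvalues the *weights* of the arc and denote the largest by $\omega(\varphi,\psi)$. Multiplied by $\pi$, the weights are the canonical angles [15] of $Z_\varphi+t$.

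An eigenphase $\delta$ of $S$ gives the eigenvalue $-\cot[(\delta-\varphi)/2]$ of $K_\varphi$. By Sylvester's law of inertia, the number of eigenphases in the arc is therefore

$$n(\varphi,\psi)=\text{number of negative eigenvalues of }X+\cot\pi\Omega.\tag{2.6}$$

The largest weight can be read directly from $\bar S$. With $P_\varphi=e^{i\varphi/2}-e^{-i\varphi/2}\bar S$, we have

$$Z_\varphi+t=\frac{P_\psi P_\varphi^{-1}}{\sin[(\psi-\varphi)/2]},\qquad \pi\omega(\varphi,\psi)=\max_{v\ne0}\,\arg\,(P_\varphi v)^\dagger(P_\psi v).\tag{2.7}$$

The second formula is the variational principle for the lowest eigenvalue of Eq. (2.5). Here $v$ is complex and the argument lies in $(0,\pi)$.

We will need the fact that the largest weight is subadditive:

$$\omega(\varphi,\chi)\le\omega(\varphi,\psi)+\omega(\psi,\chi),\qquad \varphi<\psi<\chi<\varphi+2\pi.\tag{2.8}$$

The proof uses Mirman's observation on triangular numerical ranges [16]. Put $\alpha_1=\pi\omega(\varphi,\psi)$ and $\alpha_2=\pi\omega(\psi,\chi)$. We may assume $\alpha_1+\alpha_2<\pi$.

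There are positive numbers $c_1,c_2$ with $P_\psi=c_1P_\varphi+c_2P_\chi$. Set $\mathcal M=c_2P_\chi P_\psi^{-1}$, so that $1-\mathcal M=c_1P_\varphi P_\psi^{-1}$. By Eq. (2.7), the numerical range of $\mathcal M$ lies in the triangle with vertices $\zeta_0=0$, $\zeta_1=1$ and $\zeta_2$, where $\arg\zeta_2=\alpha_2$ and $\arg(1-\zeta_2^*)=\alpha_1$.

Apply the three barycentric coordinates of this triangle to the Hermitian real and imaginary parts of $\mathcal M$. This gives matrices $Q_j\ge0$ with $\sum Q_j=1$ and $\sum\zeta_jQ_j=\mathcal M$. Expanding $\sum(\mathcal M-\zeta_j)^\dagger Q_j(\mathcal M-\zeta_j)\ge0$ gives $\mathcal M^\dagger\mathcal M\le\sum|\zeta_j|^2Q_j$. Hence

$$\operatorname{Re}\mathcal M-\mathcal M^\dagger\mathcal M\ge(\operatorname{Re}\zeta_2-|\zeta_2|^2)Q_2=\cot(\alpha_1+\alpha_2)\operatorname{Im}\mathcal M.$$

Thus every $v^\dagger(1-\mathcal M)^\dagger\mathcal Mv$ has argument at most $\alpha_1+\alpha_2$, which is Eq. (2.8).

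For fixed $\bar S$, Eq. (2.5) gives $\omega(\delta,\delta+h)=h\|B_\delta\|/2\pi+O(h^2)$, uniformly in $\delta$. Subdividing the arc, we obtain

$$\omega(\varphi,\psi)\le\frac1{2\pi}\int_\varphi^\psi\|B_\delta\|\,d\delta.\tag{2.9}$$

## III. Eigenphase statistics

We first relate the weights to the eigenphase density. We then prove two estimates. The first shows that small weights imply circular ensemble statistics. The second shows that a large weight leaves a deficit of close pairs. Together they give the criterion.

### A. Mean density of eigenphases

The Poisson kernel satisfies $\langle S^k\rangle=\bar S^k$ for $k\ge1$ [3]. If $s_a$ are the eigenvalues of $\bar S$, the mean eigenphase density is therefore

$$\rho(\delta)=\frac{\operatorname{tr}B_\delta}{2\pi}=\frac1{2\pi}\sum_{a=1}^N\frac{1-|s_a|^2}{|e^{i\delta}-s_a|^2}.\tag{3.1}$$

The single channel kernel with parameter $s$ is exact when $\sum_a s_a^k=Ns^k$ for all $k$. This happens only if every $s_a$ equals $s$.

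By Eq. (2.5), $\arg\det(Z_\varphi+t)=\pi\operatorname{tr}\Omega$. By Eq. (2.7), its derivative in $\psi$ is $\frac12\operatorname{tr}B_\psi$. The weights thus add up to the mean count,

$$L\equiv\langle n(\varphi,\psi)\rangle=\int_\varphi^\psi\rho\,d\delta=\operatorname{tr}\Omega.\tag{3.2}$$

If $\bar S$ is normal, the same calculation applies to each eigenvalue separately. The weights are then the integrals over the arc of the $N$ terms in Eq. (3.1).

To unfold the eigenphases is to replace each by the integral of $\rho$ up to it. Up to scale and origin, this is the only increasing change of angle that makes the density constant. When the single channel kernel is exact, it is the transformation of Refs. [8,9] used in Ref. [10].

### B. Comparison with the circular ensemble

Let $n_0(L)$ be the number of eigenphases of $U$ in $(0,2\pi L/N)$, with $U$ as in Eq. (2.4). We show that, for every $N$, every $\bar S$ and every arc,

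$$\big\langle|n(\varphi,\psi)-n_0(L)|\big\rangle\le\sqrt{\frac2\beta\Big(\operatorname{tr}\Omega^2-\frac{L^2}N\Big)}\le\sqrt{\frac{2L\omega}\beta}.\tag{3.3}$$

The same $U$ serves for all $\psi$. For equivalent channels the middle expression vanishes, and we recover the exact correspondence of Ref. [9].

Put $H=\Omega-L/N$ and $\Omega_\sigma=L/N+\sigma H$ for $0\le\sigma\le1$. The number of negative eigenvalues of $X+\cot\pi\Omega_\sigma$ is $n_0(L)$ at $\sigma=0$ and $n(\varphi,\psi)$ at $\sigma=1$. With $D_\sigma=e^{2\pi i\Omega_\sigma}$,

$$X+\cot\pi\Omega_\sigma=2i(1-U)^{-1}(U-D_\sigma)(1-D_\sigma)^{-1}.\tag{3.4}$$

The nullity of this matrix is the multiplicity of the eigenvalue $1$ of

$$U_\sigma=e^{-i\pi\Omega_\sigma}Ue^{-i\pi\Omega_\sigma}.$$

Choose analytic eigenphases $\theta_j(\sigma)$ and eigenvectors $u_j(\sigma)$ of $U_\sigma$. Let $\mathcal N(\alpha)$ count the pairs $(j,\sigma)$ with $\theta_j(\sigma)=\alpha$ mod $2\pi$. Then $|n-n_0|\le\mathcal N(0)$.

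The law of $U$ is invariant under multiplication by a phase, so $\langle\mathcal N(\alpha)\rangle$ does not depend on $\alpha$. The integral of $\mathcal N(\alpha)$ is the total distance traveled by the eigenphases. This is the Kac–Rice counting argument, which has a counterpart in the theory of quantum graphs [17].

Each $U_\sigma$ belongs to the circular ensemble, and $\theta_j'=-2\pi u_j^\dagger Hu_j$. Therefore

$$\langle\mathcal N(0)\rangle=\frac1{2\pi}\int_0^1\sum_j\langle|\theta_j'|\rangle\,d\sigma=N\langle|u^\dagger Hu|\rangle.$$

Since $H$ is traceless, $\langle(u^\dagger Hu)^2\rangle=2\operatorname{tr}H^2/[N(\beta N+2)]$. The Cauchy–Schwarz inequality now gives Eq. (3.3).

### C. Level repulsion

The large $N$ limit of the circular ensemble, scaled to unit density, is the sine process of class $\beta$. Its spacing law is the Gaudin–Mehta distribution. Its probability of leaving an interval of length $L$ empty is [18]

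$$E_\beta(L)=1-L+J_\beta L^{2+\beta}[1+O(L)],\qquad J_\beta=\frac{\kappa_\beta}{(1+\beta)(2+\beta)},\tag{3.5}$$

where $\kappa_1=\pi^2/6$, $\kappa_2=\pi^2/3$ and $\kappa_4=16\pi^4/135$.

For any count $n$ of mean $L$, we have $\operatorname{Prob}(n=0)=1-L+\langle(n-1)_+\rangle$. We will prove that every arc with $L$ below a fixed small constant satisfies

$$\langle(n-1)_+\rangle\le J_\beta L^{2+\beta}\Big[1-\frac1{16}\Big(\frac\omega L\Big)^3+CL^{1/6}+\epsilon_N\Big].\tag{3.6}$$

Here $\epsilon_N\to0$, and $\epsilon_N$ depends only on $N$ and $\beta$. The proof has five steps.

**1. A bound on correlations.** Put

$$\lambda=\frac1{\operatorname{tr}\tan\pi\Omega}=\frac{1+O(L^2)}{\pi L},\qquad b=\lambda\tan\pi\Omega.$$

Then $b>0$, $\operatorname{tr}b=1$ and $\|b\|\ge\omega/(2L)$. By Eq. (2.6), $n$ is the number of eigenvalues above $\lambda$ of

$$M=\sum_j\xi_jv_jv_j^\dagger,\qquad \xi_j=\frac{\cot(\theta_j/2)}N,\qquad v_j=\sqrt N\,b^{1/2}u_j,$$

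where $\theta_j$ and $u_j$ now refer to $U$.

The points $z_j=1/(\pi\xi_j)$ have $k$-point correlation functions bounded by

$$a_{N,k}\prod_{i<j\le k}|z_i-z_j|^\beta.\tag{3.7}$$

With $\gamma_m=\Gamma(1+m\beta/2)$, the constant is

$$a_{N,k}=\frac{N!}{(N-k)!\,N^k}\Big(\frac{2\pi}N\Big)^{\beta k(k-1)/2}\frac{\gamma_1^k}{\gamma_k}\prod_{m=1}^{k-1}\frac{\gamma_m\gamma_{N+m}}{\gamma_{k+m}\gamma_{N-m}}.$$

To see this, apply Hölder's inequality to the integral over the other $N-k$ phases, as in Ref. [19]. That integral is at most its value when the $k$ fixed phases coincide. This value is given by the Morris integral [18],

$$\int\prod_{j=1}^{m}\frac{d\theta_j}{2\pi}|1-e^{i\theta_j}|^{k\beta}\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^\beta=\prod_{j=0}^{m-1}\frac{\gamma_{j+2k}\gamma_{j+1}}{\gamma_{j+k}^2\gamma_1},$$

with $m=N-k$. The case $k=0$ gives the normalization. Finally, use $|e^{i\theta_i}-e^{i\theta_j}|\le(2\pi/N)|z_i-z_j|$ and $d\theta/dz\le2\pi/N$. By Stirling's formula, $a_{N,k}\le C_k$ and $a_{N,2}\to\kappa_\beta$.

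**2. The small terms of $M$.** Call $\xi_j$ large if $|\xi_j|>\lambda^{2/3}$. Let $\sum'$ run over the other terms, and put $R=\sum'\xi_jv_jv_j^\dagger$. We claim that, for even $q$,

$$\langle(\operatorname{tr}R^2)^{q/2}\rangle\le C_q\lambda^{2q/3}.\tag{3.8}$$

Consider

$$F=\sum_j\frac{\xi_j}{1-i\xi_j}=\sum_j\frac{i(1+e^{-i\theta_j})}{N+1-(N-1)e^{-i\theta_j}}.$$

By Eq. (3.7), the number of $z_j$ in any unit interval has moments bounded uniformly in $N$. By Minkowski's inequality, so does $\operatorname{Im}F=\sum_j(1+\pi^2z_j^2)^{-1}$.

For the real part we use M. Riesz's argument. Each term of $F$ is analytic in $e^{-i\theta_j}$ on the closed unit disk. Averaging over a common rotation therefore gives $\langle F^q\rangle=[iN/(N+1)]^q$. Expand $(\operatorname{Re}F+i\operatorname{Im}F)^q$ and apply Hölder's inequality. The number $x=\langle(\operatorname{Re}F)^q\rangle^{1/q}$ then obeys $x^q\le C_q(1+x^{q-1})$, so $x\le C_q$.

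Term by term,

$$\Big|{\sum}'\xi_j-\operatorname{Re}F\Big|\le\lambda^{2/3}\operatorname{Im}F,\qquad {\sum}'\xi_j^2\le2\lambda^{4/3}\operatorname{Im}F.$$

Fix the phases and put $\Xi=N\sum'\xi_ju_ju_j^\dagger$. For any fixed unit vector $e$, the number $e^\dagger\Xi e$ is distributed as the average of $\sum'\xi_j|g_j|^2$ over the length of $g$. By the Jensen and Marcinkiewicz–Zygmund inequalities, its $L^q$ norm is at most

$$\Big|{\sum}'\xi_j\Big|+C_q\Big({\sum}'\xi_j^2\Big)^{1/2}.$$

Polarization gives the same bound, up to a constant, for off-diagonal elements of $\Xi$. In the eigenbasis of $b$ we have $\operatorname{tr}R^2=\sum b_ab_c|\Xi_{ac}|^2$, with $\sum b_ab_c=1$. Jensen's inequality and an average over the phases now prove Eq. (3.8).

**3. The large terms of $M$.** Let $m$ be their number. Equations (3.7) and (3.8), the latter with $q=42$, give

$$\Big\langle\binom m3\Big\rangle\le C\lambda^{-2-2\beta},\qquad \operatorname{Prob}(\|R\|>\lambda^{5/6})\le C\lambda^{-7}.$$

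Since $M-R$ has rank at most $m$,

$$(n-2)_+\le\binom m3+(\operatorname{tr}R^2/\lambda^2)^{21}.$$

Up to an error $CL^{3+\beta}$, it follows that $\langle(n-1)_+\rangle$ is at most the probability that $n\ge2$, $m\le2$ and $\|R\|\le\lambda^{5/6}$.

On this event $M-R$ has two eigenvalues above $\lambda'=\lambda-\lambda^{5/6}$. There are then exactly two large terms. Label them $1,2$, and let $W_0$ be the Gram matrix of $v_1,v_2$. We have $W_0^{1/2}\operatorname{diag}(\xi_1,\xi_2)W_0^{1/2}>\lambda'$, or

$$0<\operatorname{diag}(z_1,z_2)<W_0/(\pi\lambda').\tag{3.9}$$

For a given pair of indices, $W_0$ is independent of the phases and its law is invariant under unitary conjugation over $\mathbb F$. The measure $|z_1-z_2|^\beta dz_1dz_2$ is the radial part of Lebesgue measure on $2\times2$ Hermitian matrices. On that space, $Y\mapsto W_0^{1/2}YW_0^{1/2}$ has Jacobian $(\det W_0)^{1+\beta/2}$. By Eq. (3.7), the mean number of pairs satisfying Eq. (3.9) is therefore at most

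$$\frac{a_{N,2}\,\langle(\det W_0)^{1+\beta/2}\rangle}{(1+\beta)(2+\beta)(\pi\lambda')^{2+\beta}}.$$

Let $G$ be the $N\times2$ matrix formed from two independent copies of $g$, and define

$$W=G^\dagger bG,\qquad c(b)=\langle(\det W)^{1+\beta/2}\rangle.$$

The two polar factors of $G$ are independent. Hence $\langle(\det W_0)^{1+\beta/2}\rangle=c(b)/c(\mathbf 1/N)$, where $c(\mathbf 1/N)\to1$. Also $1/(\pi\lambda')=L[1+O(L^{1/6})]$. Equation (3.6) will thus follow from

$$c(b)\le1-\tfrac12\operatorname{tr}b^3.\tag{3.10}$$

**4. Proof of Eq. (3.10) for $\beta=2,4$.** Write $W$ as $w\mathbf 1$ plus a traceless part. The latter is an isotropic vector $\mathbf r\in\mathbb R^{\beta+1}$, and $\det W=w^2-|\mathbf r|^2$. The diagonal entries $x=w+r_1$ and $y=w-r_1$ are independent copies of $g^\dagger bg$. We have

$$3x^2y^2-x^3y-xy^3=w^4-6w^2r_1^2+5r_1^4,$$

$$10x^3y^3-5(x^4y^2+x^2y^4)+\tfrac12(x^5y+xy^5)=w^6-15w^4r_1^2+35w^2r_1^4-21r_1^6.$$

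The even moments of $r_1/|\mathbf r|$ are $\frac13,\frac15$ for $\beta=2$, and $\frac15,\frac3{35},\frac1{21}$ for $\beta=4$. The right sides therefore average over directions to $(\det W)^2$ and $(\det W)^3$, respectively. With $m_k=\langle(g^\dagger bg)^k\rangle$ and $m_1=1$,

$$c=3m_2^2-2m_3\quad(\beta=2),\qquad c=10m_3^2-10m_2m_4+m_5\quad(\beta=4).$$

The $(k+1)$th cumulant of $g^\dagger bg$ is $k!\mu_k$, where $\mu_k=\sum_ab_a(2b_a/\beta)^k$. The $\mu_k$ are moments of a probability distribution on the positive axis. Thus $\mu_1^2\le\mu_2$ and $\mu_2^2\le\mu_1\mu_3$.

For $\beta=2$, substitution gives $1-c=4\mu_2-3\mu_1^2\ge\operatorname{tr}b^3$. For $\beta=4$ it gives

$$1-c=20\mu_2-15\mu_1^2+30(\mu_3-2\mu_1\mu_2+\mu_1^3)+60\mu_1\mu_3-40\mu_2^2-24\mu_4.$$

The bracket equals $\sum_ab_a(b_a/2)(b_a/2-\mu_1)^2\ge0$. Moreover, $\mu_2\ge\|b\|^3/4$ and $\mu_4\le\mu_2\|b\|^2/4$. Hence

$$1-c\ge\mu_2\,(5+5\|b\|^3-6\|b\|^2)\ge3\mu_2=\tfrac34\operatorname{tr}b^3.$$

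**5. Proof of Eq. (3.10) for $\beta=1$.** Let $\eta_0,\dots,\eta_N$ be independent standard Gaussian vectors in $\mathbb R^2$. For $0\le\sigma<1$, set $x_a=p_a=\sigma b_a$ when $a\ge1$. Also set $x_0=0$ and $p_0=1-\sigma$, so that $\sum p_a=1$. Define

$$W_\sigma=(1-\sigma)\mathbf 1+\sum_ax_a\eta_a\eta_a^T,\qquad V=W_\sigma^{-1},\qquad f=(\det W_\sigma)^{3/2},$$

$$\Phi=f\,(2V^2-V\operatorname{tr}V),\qquad h_a=\langle\eta_a^T\Phi\eta_a\rangle.$$

As $\sigma$ goes from $0$ to $1$, $\langle f\rangle$ goes from $1$ to $c(b)$.

Gaussian integration by parts gives $\langle f(\eta_a^TV\eta_a-\operatorname{tr}V)\rangle=x_ah_a$. Since $\operatorname{tr}\Phi W_\sigma=0$, we also have $\sum p_ah_a=0$. Therefore

$$\sigma\frac{d\langle f\rangle}{d\sigma}=\frac32\sum_ap_ax_ah_a=\frac32\sum_{a<c}p_ap_c(x_a-x_c)(h_a-h_c).\tag{3.11}$$

Rotating $\eta_a$ and $\eta_c$ into each other leaves $\langle\eta_a^T\Phi\eta_c\rangle$ unchanged. Differentiating in the rotation angle gives

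$$h_a-h_c=\tfrac12(x_a-x_c)\langle\operatorname{tr}(Y\partial_Y\Phi)\rangle,\qquad Y=\eta_a\eta_c^T+\eta_c\eta_a^T,$$

where $\partial_Y$ is the derivative with respect to $W_\sigma$ in the direction $Y$. With $\tilde Y=V^{1/2}YV^{1/2}$, direct differentiation gives

$$\operatorname{tr}(Y\partial_Y\Phi)=f\operatorname{tr}\Big(V\big[4\tilde Y\operatorname{tr}\tilde Y-4\tilde Y^2+\operatorname{tr}\tilde Y^2-\tfrac32(\operatorname{tr}\tilde Y)^2\big]\Big).$$

By the Cayley–Hamilton theorem, the square bracket is the scalar

$$2\det\tilde Y-\tfrac12(\operatorname{tr}\tilde Y)^2=-2(\eta_a^TV\eta_a)(\eta_c^TV\eta_c).$$

Every term in the last sum of Eq. (3.11) is thus nonpositive. Keep only the pairs containing the index $0$. For them,

$$h_a-h_0=-x_a\big\langle f(\operatorname{tr}V)^2\,\eta_a^TV\eta_a\big\rangle\le-4x_a,$$

because $f(\operatorname{tr}V)^2\ge2\operatorname{tr}W_\sigma$ and $V\ge1/\operatorname{tr}W_\sigma$. Hence

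$$\frac{d\langle f\rangle}{d\sigma}\le-6\sigma^2(1-\sigma)\operatorname{tr}b^3.$$

Integration gives Eq. (3.10) and completes the proof of Eq. (3.6).

### D. Universality of eigenphase spacings

Take any sequence of optical matrices with $N\to\infty$. Choose reference phases $\varphi_N$, either deterministic or random and independent of $S$. Extend the eigenphases periodically and unfold them as $y=\int_{\varphi_N}^\delta\rho$. For an interval $I$ of the $y$ axis, let $\omega_N(I)$ be the largest weight of the corresponding arc.

**Theorem.** *For $\beta=1,2,4$, the following statements are equivalent.*

*(a) For every bounded interval $I$, $\omega_N(I)\to0$ (in probability, if $\varphi_N$ is random).*

*(b) The unfolded eigenphases converge in law to the sine process of class $\beta$.*

*(c) For every bounded interval $I$, the probability that $I$ is empty tends to $E_\beta(|I|)$.*

*If $\varphi_N$ has density $\rho/N$, these statements are also equivalent to convergence of the mean distribution of the $N$ unfolded nearest neighbor spacings to the Gaudin–Mehta distribution.*

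*Proof.* Assume (a). Given $y_0<y_1<\dots<y_k$, apply Eq. (3.3) with $\varphi$ the phase corresponding to $y_0$. With probability tending to one, the counts in all the intervals $(y_0,y_i)$ equal the counts of a single circular matrix. This proves (b). Statement (c) follows from (b), because the sine process almost surely has no point at the ends of $I$.

Assume (c). Divide $I$ into $k$ intervals $I_j$ of small length $L=|I|/k$. Average Eq. (3.6) over $\varphi_N$ and compare it with Eq. (3.5). This gives

$$\limsup_N\,\langle(\omega_N(I_j)/L)^3\rangle\le CL^{1/6}.$$

By Hölder's inequality and Eq. (2.8),

$$\limsup_N\,\langle\omega_N(I)\rangle\le C|I|\,(|I|/k)^{1/18}.$$

Letting $k\to\infty$ proves (a).

Finally, suppose $\varphi_N$ has density $\rho/N$. The origin is then uniform on the unfolded circle of length $N$. If $\mathcal F_N$ is the mean cumulative distribution of the spacings, the probability of an empty interval of length $L<N$ is

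$$1-L+\int_0^L\mathcal F_N(s)\,ds.$$

The same relation links $E_\beta$ to the Gaudin–Mehta distribution. Since $\mathcal F_N$ is monotone and bounded, convergence of these integrals for all $L$ is equivalent to convergence of $\mathcal F_N$. ∎

The density alone does not decide the question. For $\beta=2$, let $\bar S$ be $r$ times the $N\times N$ nilpotent Jordan block. Then $\rho$ is constant, just as it is without direct processes. A unit vector with entries of equal modulus and suitable phases gives

$$v^\dagger Z_\varphi v=i\Big[1+2\sum_{k=1}^{N-1}(1-k/N)r^k\Big].$$

The bracket is at least $Nr^N$, while $t\le N/(\pi L)$. Hence $\pi\omega\ge\arctan(\pi Lr^N)$ on every arc. For $r=1-1/N$, the single channel Poisson kernel is exact but the spacing distribution is not universal.

### E. Thresholds in the transmission coefficients

We now prescribe the transmission coefficients for each $N$ and allow every $\bar S$ compatible with them.

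**Corollary.** *(i) Convergence to the sine process holds for all such optical matrices and all reference phases if and only if*

$$T_{\min}\sum_aT_a\to\infty.\tag{3.12}$$

*(ii) The mean spacing distribution converges to the Gaudin–Mehta distribution for all such optical matrices if $NT_{\min}\to\infty$. When all $T_a$ are equal, this condition is also necessary.*

*Proof.* Equations (2.2) and (2.3) give $\|B_\delta\|\le4/T_{\min}$ and $\operatorname{tr}B_\delta\ge\frac14\sum T_a$. Since $dy=\operatorname{tr}B_\delta\,d\delta/2\pi$, Eq. (2.9) gives

$$\omega_N(I)\le\int_I\frac{\|B\|}{\operatorname{tr}B}\,dy\le\frac{16|I|}{T_{\min}\sum_aT_a}.$$

If $\varphi_N$ has density $\rho/N$, the average of this integral is at most $4|I|/(NT_{\min})$. This proves sufficiency in both parts.

For necessity, put $r_a=\sqrt{1-T_a}$. The single channel kernel with parameter $r_a$ is at least $1/(4\pi T_a)$ for $|\delta|\le T_a$.

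In (i), suppose that $T_1=T_{\min}$ and that $T_1\sum T_a$ is bounded along a subsequence. Take $\varphi_N=0$ and

$$\bar S=\operatorname{diag}(r_1,-r_2,\dots,-r_N).$$

On the arc $(0,T_1)$, the first weight is at least $1/(4\pi)$. Each other weight is at most $T_1T_a/(2\pi)$. The arc therefore lies in a fixed bounded interval of the $y$ axis, and (a) fails on that interval.

In (ii), let all $T_a=T$ and take $\bar S=\sqrt{1-T}\,\operatorname{diag}(e^{2\pi ia/N})$. Every arc of mean count $2$ contains an arc of half-width $\pi/N$ centered on some $2\pi a/N$. Its largest weight is at least $\min\{1,\pi/(NT)\}/(4\pi)$. Thus (a) fails unless $NT\to\infty$. ∎

## IV. Partial delay times

The partial delay times are $\tau_\alpha=\hbar\,d\delta_\alpha/dE$. We measure them in units of the Heisenberg time $2\pi\hbar/\Delta$, where $\Delta$ is the mean level spacing of the cavity. As in Refs. [9,13], the direct processes are taken to be independent of energy. Thus Eq. (2.4) holds at $\varphi=0$ with constant $A_0$ and $B_0$, and $U(E)$ is the S-matrix of an ideally coupled chaotic cavity.

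We use two known properties of the ideal cavity [9,20]. First, the joint law of $U$ and $dU/dE$ is invariant under the constant left and right unitary multiplications that preserve the symmetry class. Second, an ideal partial delay time $\tau_0$ is independent of its eigenphase and eigenvector, with density proportional to $\tau_0^{-2-\beta N/2}e^{-\beta/(2\tau_0)}$. Equivalently, for any nonnegative $f$,

$$N\langle f(\tau_0)\rangle=\langle|g|^2f(|g|^{-2})\rangle.\tag{4.1}$$

A link between inverse delay times and $\chi^2$ variables was proposed in Ref. [21].

Let $\Omega=\Omega(0,\psi)$, $D=e^{2\pi i\Omega}$ and $t=\cot(\psi/2)$. By Eq. (3.4), $\psi$ is an eigenphase of $S(E)$ exactly when an eigenphase $\theta(E,\psi)$ of $D^{-1/2}U(E)D^{-1/2}$ vanishes. For fixed $\psi$, this last matrix describes an ideal cavity. If $u$ is the eigenvector belonging to $\theta$, first order perturbation theory and Eq. (2.5) give

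$$\partial_\psi\theta=-u^\dagger\tilde Bu,$$

$$\tilde B=-iD^{-1/2}(\partial_\psi D)D^{-1/2}=(1+t^2)\sin(\pi\Omega)\,B_0^{-1}\sin(\pi\Omega).$$

On the other hand, $Z_\psi=t-(1+t^2)(Z_0+t)^{-1}$, so

$$B_\psi=(1+t^2)B_0^{-1/2}\sin^2(\pi\Omega)\,B_0^{-1/2}.$$

Hence $\tilde B$ and $B_\psi$ have the same eigenvalues. Implicit differentiation of $\theta(E,\psi)=0$ gives $\tau=\tau_0/(u^\dagger\tilde Bu)$.

We count the zeros of $\theta$ as in Section III B, by averaging over a common phase of $U(E)$. For any nonnegative $f$,

$$\Big\langle\sum_\alpha f(\delta_\alpha,\tau_\alpha)\Big\rangle=N\int_0^{2\pi}\frac{d\psi}{2\pi}\Big\langle u^\dagger B_\psi u\;f\Big(\psi,\frac{\tau_0}{u^\dagger B_\psi u}\Big)\Big\rangle.$$

Using Eq. (4.1) and $g=|g|u$, we obtain

$$\Big\langle\sum_\alpha f(\delta_\alpha,\tau_\alpha)\Big\rangle=\int_0^{2\pi}\frac{d\delta}{2\pi}\Big\langle g^\dagger B_\delta g\;f\Big(\delta,\frac1{g^\dagger B_\delta g}\Big)\Big\rangle.\tag{4.2}$$

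The joint density of eigenphases and partial delay times is therefore

$$\rho(\delta,\tau)=\frac{p_\delta(1/\tau)}{2\pi\tau^3},\qquad \int_0^\infty e^{-kx}p_\delta(x)\,dx=\det\Big(1+\frac{2k}\beta B_\delta\Big)^{-\beta/2}.\tag{4.3}$$

This holds for every $N$, every $\bar S$ and all three symmetry classes. For $\bar S=s\mathbf 1$ it reduces to the result of Refs. [8,9]. In that case, with $\beta=2$, it gives the known variance $[2N(T^{-1}-1)+1]/[N^2(N-1)]$.

We can now decide whether direct processes can be removed from the delay times. Let $\vartheta(\delta)$ be any orientation preserving diffeomorphism of the circle. The transformed delay times are $\tilde\tau_\alpha=\vartheta'(\delta_\alpha)\tau_\alpha$. Equation (4.2) gives

$$\Big\langle\sum_\alpha\frac1{\tilde\tau_\alpha}\Big\rangle=\int_0^{2\pi}\frac{d\delta}{2\pi}\,\frac{(\operatorname{tr}B_\delta)^2+(2/\beta)\operatorname{tr}B_\delta^2}{\vartheta'(\delta)}\ \ge\ N^2+\frac{2N}\beta.\tag{4.4}$$

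We have used $\operatorname{tr}B^2\ge(\operatorname{tr}B)^2/N$, followed by the Cauchy–Schwarz inequality in $\delta$.

The right side is the value for an ideal cavity. Equality requires every $B_\delta$ to be a multiple of the identity. Since $\bar S=\int e^{i\delta}B_\delta\,d\delta/2\pi$, this forces $\bar S=s\mathbf 1$. Conversely, unfolding restores the ideal law when $\bar S=s\mathbf 1$ [9]. Thus *a change of angle can restore the ideal partial delay time distribution if and only if the channels are equivalent.*

The difference survives in the scaled fluctuations at large $N$. Choose the unfolding $\vartheta'=\operatorname{tr}B_\delta/N$, and let $\|\bar S\|$ stay below a constant smaller than one. The eigenvalues of $B_\delta$ then lie between positive constants. The central limit theorem applies to $g^\dagger B_\delta g$, and the weighting factor $g^\dagger B_\delta g/\operatorname{tr}B_\delta$ tends to one in mean square. By Eq. (4.2), at a given eigenphase the variable

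$$\sqrt{\beta N_{\rm eff}/2}\;(N\tilde\tau-1),\qquad N_{\rm eff}(\delta)=\frac{(\operatorname{tr}B_\delta)^2}{\operatorname{tr}B_\delta^2},\tag{4.5}$$

tends to a standard Gaussian. The distribution is wider than the ideal one by the factor $\sqrt{N/N_{\rm eff}}$, although the eigenphase statistics in this regime are universal.

## V. Conclusion

Within the Poisson kernel model, we have determined when direct processes can be removed from eigenphase statistics by unfolding. This is possible exactly when the largest weight, Eq. (2.7), tends to zero on arcs of bounded mean count. Equation (3.3) bounds the error at finite $N$. The condition holds whenever the transmission coefficients stay away from zero, whether or not the single channel Poisson kernel describes the density.

The behavior of the spacings observed by Akguc and Reichl therefore extends well beyond equivalent channels, but it has sharp limits. For equal transmission $T$, the threshold is $NT\to\infty$ for the spacing distribution and $NT^2\to\infty$ for the statistics near every phase. Partial delay times are more sensitive. Their exact density, Eq. (4.3), retains the inequivalence of the channels under every change of angle.
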